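\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\p}{\mathbb{P}}
\newcommand{\cof}{\mathrm{cof}}

\begin{document}

\title[Coherent Adequate Forcing and CH]{A Short Proof that Coherent Adequate Forcing Preserves CH}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 \emph{Mathematics Subject Classification.}
Primary: 03E40. Secondary: 03E50}

\thanks{\emph{Key words and phrases.} Side conditions, coherent adequate sets,
continuum hypothesis}

\begin{abstract}
We give a short proof of the theorem of Krueger and Mota that coherent adequate
type forcings preserve CH.
The proof exhibits the reals of the generic extension as a union of $\omega_1$
many countable sets.
It shows that every such poset forces CH, whatever the cardinal arithmetic of the
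ground model.
\end{abstract}

\maketitle

Systems of isomorphic countable models were first used as side conditions by
Todor\v cevi\'c (\cite{todor}).
Krueger (\cite{square}) merged them with his adequate sets (\cite{adequate}) in
order to force on $\omega_2$ with finite conditions.
Krueger and Mota (\cite{km}) then isolated the class of coherent adequate type
forcings on $H(\lambda)$.
They proved that under CH these posets preserve CH and $\omega_2$, and more
generally that if $2^\omega < \lambda$, then they force CH and turn
$(2^\omega)^+$ into $\omega_2$.
This allowed them to answer a question of Friedman about adding clubs to $\omega_2$.

Their proof starts from $\omega_2$ many names for reals.
It constructs two models which can be placed together in a condition, and an
isomorphism between them which respects the forcing relation and carries one of
the names to another.
The two names are then forced to be equal.
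When CH fails, a second construction of such a pair is given, along with a
separate proof that the continuum is collapsed.

In this paper we count the reals directly in the generic extension.
Every real has a countable name, and by genericity this name belongs to a model $M$
which occurs in the generic filter.
The countable set of reals named in $M$ depends only on the ordinal
$M \cap \omega_1$.
So there are only $\omega_1$ many reals.
No pair of models has to be constructed, and there is no reflection,
$\Delta$-system, or counting of isomorphism types.
This one argument yields CH, the preservation of $\omega_1$, and the collapse of
the old continuum, without assuming either CH or $2^\omega < \lambda$.

A pair of models is needed only for the additional conclusion that $(2^\omega)^+$
is preserved.
For that purpose the isomorphism need not respect names or the forcing relation,
and one pressing down argument supplies the pair for every value of $2^\omega$.

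\bigskip

Section 1 recalls the definitions.
Section 2 proves that CH is forced.
Section 3 treats $(2^\omega)^+$, and thereby recovers Corollaries 2.4 and 3.5 of
\cite{km} in full.
Only textbook facts about forcing, elementary substructures, and stationary sets
are used without proof.

\bigskip

The argument with $\omega_2$ many names is the usual one in this area.
Asper\'o and Mota used it for symmetric systems (see the account in the
introduction of \cite{few}), and Kuzeljevi\'c and Todor\v cevi\'c used it for
finite matrices of models (\cite[Section 4]{kt}).
The work closest to ours is \cite{kt}.
The observation that isomorphisms between side conditions respect the generic
filter appears in Section 3 of that paper, and is built into the axioms of \cite{km}.
Our count of the reals is analogous to the proof in \cite[Section 5]{kt} that
the generic Kurepa tree has countable levels.
It is also recorded in \cite{kt} that the matrix poset forces CH, and even
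$\diamondsuit$, over any ground model.
The result on CH goes back to unpublished work of Todor\v cevi\'c, whose method
is said in \cite{km} to be a different one.
We have not seen that argument, and claim no priority over it for the pure side
condition poset.

\section{Coherent Adequate Sets}

The definitions in this section come from \cite{km}.
Let $\lambda \ge \omega_2$ be a cardinal of uncountable cofinality, so that
$H(\lambda)$ contains all of its countable subsets.
Fix $Y \subseteq H(\lambda)$, and let $\mathcal X$ be the collection of countable
elementary substructures of $(H(\lambda),\in,Y)$.
For $M \in \mathcal X$, write $\delta_M$ for the countable ordinal
$M \cap \omega_1$ and $\pi_M$ for the transitive collapsing map of $M$.
Recall that countable members of $M$ are subsets of $M$.

Two models $M, N \in \mathcal X$ are isomorphic, as structures with the
predicates $\in$ and $Y$, exactly when these structures have the same transitive
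collapse.
The only isomorphism is then $\sigma_{M,N} := \pi_N^{-1} \circ \pi_M$.
It fixes natural numbers, respects ordered pairs, and sends countable sets to
countable sets.
If it is the identity on $M \cap N$, then $M$ and $N$ are
\emph{strongly isomorphic}.

Put $\Lambda := \omega_2 \cap \cof(\omega_1)$, and for $M, N \in \mathcal X$
put\footnote{The maximum exists.
The set $\Lambda_M \cap \Lambda_N$ has $\omega_1$ as a member and is bounded by
$\min(\Lambda \setminus \sup(M \cap \omega_2))$.
If $\beta < \beta'$ are in this set, then $\sup(M \cap \beta')$ and
$\sup(N \cap \beta')$ exceed $\beta$.
So if its supremum $\eta$ were not attained, then $M \cap \eta$ and $N \cap \eta$
would be cofinal in $\eta$, and $\min(\Lambda \setminus \eta)$ would belong to
the set, which is absurd.}
$$
\Lambda_M := \{ \beta \in \Lambda :
\beta = \min(\Lambda \setminus \sup(M \cap \beta)) \}, \qquad
\beta_{M,N} := \max(\Lambda_M \cap \Lambda_N).
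$$
We write $M < N$ for $M \cap \beta_{M,N} \in N$, and $M \sim N$ for
$M \cap \beta_{M,N} = N \cap \beta_{M,N}$.
The set $R_M(N)$ of \emph{remainder points} consists of those ordinals
$\min(N \cap [\gamma,\omega_2))$ which exist, where either
$\gamma \in M \cap [\beta_{M,N},\omega_2)$, or else $\gamma = \beta_{M,N}$ and
one of $N < M$, $N \sim M$ holds.

\begin{definition}
A set $A \subseteq \mathcal X$ is \emph{coherent adequate} if any
$M, N \in A$ satisfy one of $M < N$, $M \sim N$, $N < M$, and moreover:
\begin{enumerate}
\item[(a)] $M \sim N$ implies that $M$ and $N$ are strongly isomorphic;
\item[(b)] $M < N$ implies that $M$ belongs to some member of $A$ isomorphic to $N$;
\item[(c)] $\sigma_{M,N}[A \cap M] \subseteq A$ whenever $M$ and $N$ are isomorphic.
\end{enumerate}
For $S \subseteq \omega_2$, it is \emph{$(S)$ coherent adequate} if in addition
$R_M(N) \subseteq S$ for all $M, N \in A$.
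\end{definition}

We need only the following direct consequences of the definition.

\begin{lemma}
Let $M, N \in \mathcal X$ with $\delta_M = \delta_N$.
\begin{enumerate}
\item If $M$ and $N$ lie in a common coherent adequate set, then they are isomorphic.
\item If $M$ and $N$ are strongly isomorphic and $M \sim N$, then $\{M,N\}$ is
coherent adequate.
\item If $M \cap \omega_2 = N \cap \omega_2$, then $M \sim N$ and
$R_M(N) = \emptyset$.
\end{enumerate}
In particular, $\{M\}$ is $(S)$ coherent adequate for every $S$.
\end{lemma}

\begin{proof}
Since $\omega_1 \in N$ and $\omega_1 \le \beta_{M,N}$, either of $M < N$ and
$M \in N$ would give $\delta_N = \delta_M \in N$, which is false.
So neither $<$ nor $\in$ holds between members of $\{M,N\}$.
In (1) it follows that $M \sim N$, and (a) applies.
In (2) it follows that (b) and (c) are vacuous.
In (3), the ordinal $\min(\Lambda \setminus \sup(M \cap \omega_2))$ lies in
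$\Lambda_M \cap \Lambda_N$, so $M \cap \omega_2 = N \cap \omega_2$ is a subset of
$\beta_{M,N}$.
\end{proof}

\section{Forcing CH}

From now on, $S$ is a subset of $\omega_2$ with $S \cap \Lambda$ stationary, and
$\mathcal Y \subseteq \mathcal X$ is stationary in $P_{\omega_1}(H(\lambda))$.
(In \cite{km} the set $\mathcal Y$ is also closed under isomorphisms, and $Y$
codes a well-ordering. We use neither assumption.)

An \emph{$(S,\mathcal Y)$ coherent adequate type forcing} is a poset $\p$ of
tuples $p = (x_0,\ldots,x_m,A_p)$ of a fixed finite length, in which $q \le p$
implies $A_p \subseteq A_q$,\footnote{That side conditions grow under extension
is left implicit in the definition in \cite{km}.
It is used there in the proofs of Proposition 2.3 and Theorem 3.2.}
such that for every $p \in \p$:
\begin{enumerate}
\item[(I)] each $x_i$ is a finite subset of $H(\lambda)$;
\item[(II)] $A_p \subseteq \mathcal Y$ is finite and $(S)$ coherent adequate;
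\item[(III)] if $q \le p$, the models $M, N \in A_q$ are isomorphic, and
$p \in M$, then $\sigma_{M,N}(p) \in \p$ and $q \le \sigma_{M,N}(p)$;
\item[(IV)] if $B \subseteq \mathcal Y$ is a finite $(S)$ coherent adequate set of
isomorphic models, each having $p$ as a member, then $B \subseteq A_q$ for some
$q \le p$;
\item[(V)] if $M \in A_p$, then every dense subset of $\p \cap M$ is predense
below $p$.
\end{enumerate}
The $x_i$ may be absent.
A \emph{coherent adequate type forcing} is the case $S = \omega_2$,
$\mathcal Y = \mathcal X$.

Fix an $(S,\mathcal Y)$ coherent adequate type forcing $\p$, and note that
$\p \subseteq H(\lambda)$.
Let $\chi$ be a regular cardinal so large that $H(\chi)$ contains $H(\lambda)$,
$\p$, and the names under discussion.
Call a countable $M^* \prec H(\chi)$ \emph{suitable} if $(\p,\le) \in M^*$ and
$M^* \cap H(\lambda) \in \mathcal Y$.
By the stationarity of $\mathcal Y$, any finitely many members of $H(\chi)$ lie
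in a suitable model.

Below, $G$ denotes a $V$-generic filter on $\p$, and
$J := \bigcup \{ A_p : p \in G \}$.
The first lemma is the usual properness argument.

\begin{lemma}
\begin{enumerate}
\item If $M \in \mathcal Y$ and $p \in \p \cap M$, then $M \in A_q$ for some $q \le p$.
\item Every member of $H(\lambda)^V$ belongs to a model in $J$.
\item If $M^*$ is suitable and $M^* \cap H(\lambda) \in J$, then $G \cap M^*$
meets every dense subset of $\p$ which belongs to $M^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma 1.2, (IV) applies to $\{M\}$.

(2) Given $a \in H(\lambda)$ and $p \in \p$, some $M \in \mathcal Y$ contains both.
Now use (1) and the genericity of $G$.

(3) Let $M := M^* \cap H(\lambda)$, and take $q \in G$ with $M \in A_q$.
If $D \in M^*$ is dense, then $D \cap M^*$ is dense in
$\p \cap M^* = \p \cap M$ by elementarity.
By (V) it is predense below $q$, so it meets $G$.
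\end{proof}

We regard any set $\tau$ as a name for the real
$$
\tau[G] := \{ n < \omega : (n,p) \in \tau \text{ for some } p \in G \}.
$$
To each $M \in J$ we attach the countable set of reals
$$
r(M) := \{ \tau[G] : \tau \in M \text{ and } \tau \text{ is countable in } V \}.
$$

\begin{lemma}
Every subset of $\omega$ in $V[G]$ belongs to $r(N)$ for some $N \in J$.
\end{lemma}

\begin{proof}
In $V$, let $\dot x$ be a name for a subset of $\omega$ and let $p \in \p$.
Choose a suitable $M^*$ containing $\dot x$ and $p$, and consider the countable set
$$
\tau := \{ (n,w) \in \omega \times (\p \cap M^*) : w \Vdash n \in \dot x \}.
$$
By Lemma 2.1(1), take $q \le p$ with $M^* \cap H(\lambda) \in A_q$.
By Lemma 2.1(3), $q$ forces that each statement $n \in \dot x$ is decided by a
member of $\dot G \cap M^*$, and hence that $\dot x = \tau[\dot G]$.

By density, every subset of $\omega$ in $V[G]$ is $\tau[G]$ for some
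$\tau \subseteq \omega \times \p$ which is in $V$ and countable there.
Such a $\tau$ is in $H(\lambda)^V$, so by Lemma 2.1(2) it belongs to some $N \in J$.
\end{proof}

\begin{lemma}
If $M, N \in J$ and $\delta_M = \delta_N$, then $r(M) = r(N)$.
\end{lemma}

\begin{proof}
Every $p \in G$ has an extension $q \in G$ with $M, N \in A_q$.
So $\sigma := \sigma_{M,N}$ exists by Lemma 1.2(1).
If also $p \in M$, then $q \le \sigma(p)$ by (III), and so $\sigma(p) \in G$.
The same holds for $\sigma^{-1}$, and therefore
$$
\sigma[G \cap M] = G \cap N.
$$
Let $\tau \in M$ be countable in $V$.
Then $\tau \subseteq M$ and $\sigma(\tau) \subseteq N$.
So only conditions in $G \cap M$ contribute to $\tau[G]$, and only conditions in
$G \cap N$ contribute to $\sigma(\tau)[G]$.
For $p \in M$ we have $(n,p) \in \tau$ iff $(n,\sigma(p)) \in \sigma(\tau)$.
Hence $\tau[G] = \sigma(\tau)[G] \in r(N)$.
This shows that $r(M) \subseteq r(N)$, and equality follows by symmetry.
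\end{proof}

\begin{thm}
Every $(S,\mathcal Y)$ coherent adequate type forcing preserves $\omega_1$,
forces CH, and forces that $(2^\omega)^V$ has size $\omega_1$.
\end{thm}

\begin{proof}
Work in $V[G]$.
By Lemmas 2.2 and 2.3, $P(\omega)$ is the union of a family of countable sets
indexed by $\{ \delta_M : M \in J \} \subseteq \omega_1^V$.
As $P(\omega)$ is uncountable, so is $\omega_1^V$.
Thus $\omega_1^V = \omega_1$ and $|P(\omega)| = \omega_1$.
The last assertion follows because $P(\omega)^V \subseteq P(\omega)$.
\end{proof}

\section{Preserving the Successor of the Continuum}

Let $\kappa := (2^\omega)^+$, computed in $V$.
So far we have applied (IV) only to singletons, and have not used the
stationarity of $S \cap \Lambda$.
To preserve $\kappa$ we apply (IV) to a pair.
The next lemma takes the place of both Lemma 2.2 and Lemma 3.3 of \cite{km}.
Its proof is the standard pressing down proof of the $\Delta$-system lemma,
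followed by a computation of remainder points like the one in \cite{km}.

\begin{lemma}
For each $\alpha < \kappa$, let $M_\alpha^*$ be a suitable model containing
$\alpha$, and let $M_\alpha := M_\alpha^* \cap H(\lambda)$.
Then there are $\alpha < \beta < \kappa$ such that $\beta \notin M_\alpha^*$,
the models $M_\alpha$ and $M_\beta$ are isomorphic, and
$\{ M_\alpha, M_\beta \}$ is $(S)$ coherent adequate.
\end{lemma}

\begin{proof}
The sets $W_\alpha := \bigcup_{\xi < \alpha} M_\xi^*$ for $\alpha < \kappa$ have
size at most $2^\omega$, and $W_\alpha \cap \kappa = \alpha$ for club many $\alpha$.
Let $E$ consist of the points of this club which have cofinality $\omega_1$ and
which lie in $S$ if $\kappa = \omega_2$, or above $\omega_2$ if $\kappa > \omega_2$.
Then $E$ is stationary.

For $\alpha \in E$, the countable set $M_\alpha \cap W_\alpha$ is included in
$W_\gamma$ for some $\gamma < \alpha$.
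By Fodor's lemma, one $\gamma$ works for $\kappa$ many $\alpha \in E$.
To each such $\alpha$ assign the transitive collapse of
$(M_\alpha,\in,Y \cap M_\alpha)$ and the map
$\pi_{M_\alpha} \restriction (M_\alpha \cap W_\alpha)$.
The first is a member of $H(\omega_1)$ and the second is a countable subset of
$W_\gamma \times H(\omega_1)$, so there are at most $2^\omega$ possibilities.
Fix $\alpha < \beta$ which are assigned the same objects, and write
$M := M_\alpha$ and $N := M_\beta$.

Since $M_\alpha^* \subseteq W_\beta$, we have
$M_\alpha^* \cap \kappa \subseteq \beta$ and $M \cap N \subseteq N \cap W_\beta$.
So $\beta \notin M_\alpha^*$, and $\pi_M$ and $\pi_N$ agree on $M \cap N$.
Thus $M$ and $N$ are strongly isomorphic.
Intersecting the equation $M \cap W_\alpha = N \cap W_\beta$ with $\kappa$ gives
$$
d := M \cap \alpha = N \cap \beta,
$$
and in particular $\delta_M = \delta_N$.
By Lemma 1.2, it remains to see that $M \sim N$ and
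$R_M(N) \cup R_N(M) \subseteq S$.

\bigskip

\emph{Case 1:} $\kappa > \omega_2$.
Then $M \cap \omega_2 = N \cap \omega_2$, and Lemma 1.2(3) applies.

\bigskip

\emph{Case 2:} $\kappa = \omega_2$.
Then $\alpha, \beta \in S \cap \Lambda$, $\alpha \in M$, and $\beta \in N$.
Let $\rho := \min(\Lambda \setminus \sup d)$.
As $d \subseteq \rho \le \alpha$, we have $M \cap \rho = N \cap \rho = d$.
So $\rho \in \Lambda_M \cap \Lambda_N$, and $\rho \le \beta_{M,N}$.
On the other hand, $\beta_{M,N} \in \Lambda_M$ and
$M \cap \omega_2 \subseteq \beta$ give $\beta_{M,N} \le \beta$.
Hence $N \cap \beta_{M,N} = d$, and $\beta_{M,N} \in \Lambda_N$ gives
$\beta_{M,N} = \rho$.
Therefore $M \sim N$.
In the interval $[\rho,\omega_2)$, the ordinals of $M$ begin at $\alpha$ and stay
below $\beta$, while those of $N$ begin at $\beta$.
So $R_N(M) = \{ \alpha \}$ and $R_M(N) = \{ \beta \}$.
\end{proof}

\begin{proposition}
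The poset $\p$ preserves $\kappa$.
\end{proposition}

\begin{proof}
By Theorem 2.4, every ordinal below $\kappa$ is forced to have size at most $\omega_1$.
So if the proposition fails, then some $p$ forces that some $\dot f$ maps
$\omega_1$ onto $\kappa$.
For each $\alpha < \kappa$ choose a suitable $M_\alpha^*$ containing $p$,
$\dot f$, and $\alpha$, and take $\alpha < \beta$ as in Lemma 3.1.
By (IV) there is $q \le p$ with $M_\alpha, M_\beta \in A_q$.
Let $G$ be generic with $q \in G$.

The conditions which are incompatible with $p$, or force $\dot f(\xi) = \beta$
for some $\xi < \omega_1$, form a dense set belonging to $M_\beta^*$.
By Lemma 2.1(3) and elementarity, $\dot f^G(\xi) = \beta$ for some
$\xi \in M_\beta^* \cap \omega_1$.
Since $M_\alpha$ and $M_\beta$ are isomorphic, they have the same countable
ordinals, so $\xi \in M_\alpha^*$.
In the same way, Lemma 2.1(3) now gives a condition in $G \cap M_\alpha^*$ which
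decides $\dot f(\xi)$.
The value it decides is $\beta$, and so $\beta \in M_\alpha^*$ by elementarity.
This is a contradiction.
\end{proof}

\begin{corollary}
Every $(S,\mathcal Y)$ coherent adequate type forcing preserves $\omega_1$ and
forces
$$
2^\omega = |(2^\omega)^V| = \omega_1 \quad \text{and} \quad
\omega_2 = ((2^\omega)^+)^V.
$$
In particular, over a model of CH it preserves both CH and $\omega_2$.
\end{corollary}

\begin{proof}
Combine Theorem 2.4 and Proposition 3.2.
\end{proof}

It follows that every $\kappa$-sequence of reals in the extension has a repeated
term, which is the content of Propositions 2.3 and 3.4 of \cite{km}.

\end{document}
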